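# A necessary and sufficient condition for the de la Garza phenomenon for locally optimal designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regression model with $p$ parameters shows the de la Garza phenomenon if every design is dominated, in the Loewner ordering, by a design with at most $p$ support points. Dette and Melas (2011) and Yang and Stufken (2012) gave sufficient conditions for this and for related complete class results. We give a necessary and sufficient condition, together with a formula for the number of support points that are needed. For a sum of two exponentials the phenomenon was known to occur if the ratio of the rates is below $61.98$. We prove that it occurs if and only if this ratio does not exceed a constant $r^*\approx123.26$. For a sum of $L$ exponentials it occurs on a nonempty open set of rates, whereas the least favorable rates require $3L^2/4+O(L)$ support points.

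## 1. Introduction

In a nonlinear regression model the information provided by an experiment depends on the unknown parameter. Designs are therefore usually compared at a fixed guess of this parameter, which leads to the locally optimal designs of Chernoff (1953). The dimension of the resulting optimization problem is determined by the number of support points, so it is useful to have bounds for this number which hold for all common criteria at once.

The classical bound is due to de la Garza (1954): in polynomial regression with $p$ parameters, $p$ points suffice. Khuri et al. (2006) named the corresponding property of a general model the de la Garza phenomenon. Yang and Stufken (2009) and Yang (2010) established it for many nonlinear models. Dette and Melas (2011, Theorem 3.1) showed that about $k/2$ points suffice if the constant function and the $k$ different functions in the information matrix form suitable Chebyshev systems. Their proof increases one diagonal entry of the matrix and keeps the other entries fixed. Yang and Stufken (2012) increased a whole principal submatrix instead, and to our knowledge theirs is the most general theorem of this kind. Dette and Schorning (2013) gave a second proof of it, and Hu, Yang and Stufken (2015) used it to determine optimal designs. A geometric approach of Dette, Liu and Yue (2020) is discussed in Remark 4.7.

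These conditions are only sufficient, and they leave gaps even in standard models. Consider
$$\eta(x,\theta)=a_1e^{-\lambda_1x}+a_2e^{-\lambda_2x},\qquad 0<\lambda_1<\lambda_2,$$
which has four parameters. The results of Yang (2010) and of Dette and Melas (2011) give a complete class of designs with five points. Yang and Stufken (2012) reduce this to four points if $\lambda_2/\lambda_1<61.98$. None of these results tells us whether a fifth point is ever needed, or whether the number $61.98$ belongs to the model or to the method.

In this paper we replace the sufficient conditions by a characterization. Complete classes turn out to be determined by the sets on which positive definite quadratic forms in the regression functions attain their maximum. The complete class theorems of Dette and Melas and of Yang and Stufken follow as special cases. Since the new condition is also necessary, it yields lower bounds as well. In the example, four points suffice exactly when $\lambda_2/\lambda_1\le r^*\approx123.26$, and five are needed otherwise, on every design interval.

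Section 2 fixes the notation, and Section 3 contains the characterization and its relation to the earlier theorems. In Section 4 it is applied to sums of two or more exponentials.

## 2. Locally optimal designs

Let $Y=\eta(x,\theta)+\varepsilon$, where $\theta\in\mathbb R^p$, $x\in[A,B]$ with $A<B$, and the errors are independent and normal with mean zero and constant variance. We fix $\theta$ and assume that the components of
$$f(x)=\frac{\partial}{\partial\theta}\eta(x,\theta)$$
are continuous and linearly independent on $[A,B]$. A design $\xi$ is a probability measure on $[A,B]$ with finite support, and its information matrix is
$$M(\xi)=\int_A^B f(x)f(x)^\top\,d\xi(x).$$
The set $\mathcal M$ of all information matrices is convex and compact. Inequalities between symmetric matrices refer to the Loewner ordering, and $T>0$ means that $T$ is positive definite.

A class $\Xi$ of designs is *complete* if for every design $\xi$ there is a $\zeta\in\Xi$ with $M(\zeta)\ge M(\xi)$. For any criterion which respects the Loewner ordering, the search for an optimal design can then be restricted to $\Xi$ [see Pukelsheim (2006)]. We call $\Xi$ *closed* if the set $M(\Xi)=\{M(\zeta):\zeta\in\Xi\}$ is closed.

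For a finite set $E\subset[A,B]$, let $\Xi(m,E)$ be the class of designs with at most $m$ support points outside $E$. The complete classes in the theorems quoted above have this form, with $E\subset\{A,B\}$. Each class $\Xi(m,E)$ is closed, because its information matrices form a continuous image of the product of $[A,B]^m$ and a simplex. The *index* of a design is the number of its support points, where $A$ and $B$ count $1/2$ each. The designs of index at most $k/2$ form a finite union of classes $\Xi(m,E)$, and hence a closed class.

Finally, define
$$N=\min\{m:\ \Xi(m,\emptyset)\text{ is complete}\}.$$
Some information matrix is nonsingular, so $N\ge p$. The de la Garza phenomenon is the statement $N=p$. None of these notions changes if $f$ is replaced by $Pf$ with a nonsingular matrix $P$.

## 3. Extremal sets and complete class theorems

For a symmetric $p\times p$ matrix $T$ put
$$\psi_T(x)=f(x)^\top Tf(x),\qquad S(T)=\Big\{x\in[A,B]:\ \psi_T(x)=\max_{[A,B]}\psi_T\Big\}.$$
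We call the sets $S(T)$ with $T>0$ the *extremal sets* of the model.

**Theorem 3.1.**

(1) *A closed class $\Xi$ is complete if and only if $M(\xi)\in M(\Xi)$ for every design $\xi$ whose support is contained in an extremal set. In particular, $\Xi(m,E)$ is complete if $|S(T)\setminus E|\le m$ for all $T>0$.*

(2) *If all extremal sets are finite, then*
$$N=\max_{T>0}\ \dim\operatorname{span}\{f(x)f(x)^\top:\ x\in S(T)\}.\tag{3.1}$$

(3) *Assume in addition that $p\ge2$ and that the vectors $f(x)$ at any $p$ distinct points are linearly independent. Then:*

(3a) *The de la Garza phenomenon occurs if and only if $|S(T)|\le p$ for all $T>0$.*

(3b) *There is a matrix $\Lambda>0$ such that every design minimizing $\operatorname{tr}(\Lambda M^{-1}(\xi))$ has at least $N$ support points.*

**Proof.** Let $T>0$, let $\xi$ be supported in $S(T)$, and suppose that $M(\zeta)\ge M(\xi)$. Then
$$0\le\operatorname{tr}\big(T(M(\zeta)-M(\xi))\big)=\int\psi_T\,d\zeta-\max\psi_T\le0 .$$
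Since $T>0$, it follows that
$$M(\zeta)=M(\xi)\quad\text{and}\quad\operatorname{supp}\zeta\subset S(T).\tag{3.2}$$
This proves that the condition in (1) is necessary.

For sufficiency, let $\xi$ be any design and let $\epsilon>0$. Maximize $\det(M-M(\xi)+\epsilon I)$ over the compact set
$$\{M\in\mathcal M:\ M-M(\xi)+\epsilon I\ge0\},$$
and let $M(\xi_\epsilon)$ be a maximizer. The maximum is at least $\epsilon^p$, so
$$T=\big(M(\xi_\epsilon)-M(\xi)+\epsilon I\big)^{-1}$$
exists and is positive definite. For $x\in[A,B]$ and small $t\ge0$ the matrix $(1-t)M(\xi_\epsilon)+tf(x)f(x)^\top$ is feasible. Differentiating the logarithm of the determinant at $t=0$ gives
$$\psi_T(x)\le\operatorname{tr}(TM(\xi_\epsilon))=\int\psi_T\,d\xi_\epsilon\qquad\text{for all }x\in[A,B].$$
Hence $\xi_\epsilon$ is supported in $S(T)$, and by assumption $M(\xi_\epsilon)$ lies in the compact set $M(\Xi)$. Because $M(\xi_\epsilon)\ge M(\xi)-\epsilon I$, any limit point for $\epsilon\to0$ is a matrix in $M(\Xi)$ which dominates $M(\xi)$.

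To prove (2), let $n(T)$ be the dimension in (3.1), and let $\mathcal F_T$ be the convex hull of the matrices $f(x)f(x)^\top$, $x\in S(T)$. These matrices lie in the hyperplane $\operatorname{tr}(TM)=\max\psi_T$, which does not contain the origin. Thus $\mathcal F_T$ is a polytope of dimension $n(T)-1$. By Carathéodory's theorem each of its elements is the information matrix of a design with at most $n(T)$ points, and (1) gives $N\le\max_T n(T)$.

On the other hand, the relative interior of $\mathcal F_T$ is not covered by the finitely many convex hulls of $n(T)-1$ of the generating matrices. Let $M_T$ be a point of the relative interior outside these hulls. By (3.2), every design $\zeta$ with $M(\zeta)\ge M_T$ has at least $n(T)$ support points. This proves (3.1).

For (3a) it suffices, by (2), to show that the matrices $f(x_i)f(x_i)^\top$ at distinct points $x_0,\dots,x_p$ are linearly independent. Choose nonzero vectors $u,v$ with $u^\top f(x_i)=0$ for $1\le i\le p-1$ and $v^\top f(x_i)=0$ for $2\le i\le p$. The functional $M\mapsto u^\top Mv$ vanishes at $f(x_i)f(x_i)^\top$ for $i\ge1$, but not for $i=0$. Any of the points can play the role of $x_0$, and independence follows.

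For (3b), choose $T$ with $n(T)=N$. Then $|S(T)|\ge p$, and $M_T$ is nonsingular because it has a representation with positive weight at every point of $S(T)$. Put $\Lambda=M_TTM_T$. For nonsingular $M\in\mathcal M$ we have
$$\operatorname{tr}(\Lambda M^{-1})-\operatorname{tr}(\Lambda M_T^{-1})=\operatorname{tr}\big(T(M_T-M)M^{-1}(M_T-M)\big)+\operatorname{tr}\big(T(M_T-M)\big).$$
Both terms on the right are nonnegative, and the first vanishes only for $M=M_T$. Every optimal design therefore has information matrix $M_T$, and hence at least $N$ support points. $\square$

**Remark 3.2.** (a) The ideas behind the proof are classical. Karlin and Studden (1966b, Theorem 7.1) showed that a design supported in $S(T)$ with $T>0$ is admissible. They also showed that an admissible design is supported in $S(T)$ for some nonzero $T\ge0$; see also Pukelsheim (2006, Chapter 10), where admissibility is related to optimality. The second statement alone gives no bound if the model has an intercept, since $\psi_T$ is then constant for a singular $T$. Part (1) says that singular matrices can be ignored for closed classes. It is a version, for the Loewner ordering, of the density theorem of Arrow, Barankin and Blackwell (1953).

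(b) If $f$ is real analytic on $[A,B]$, the finiteness assumption in (2) fails only if $\psi_T$ is constant for some $T>0$. In that case every design is admissible.

(c) The proof does not use the ordering of $[A,B]$, so Theorem 3.1 holds on any compact design space.

We next recover the earlier complete class theorems. Continuous functions $u_0,\dots,u_k$ form a *Chebyshev system* if $\det(u_i(x_j))_{i,j=0}^k>0$ whenever $A\le x_0<\dots<x_k\le B$ [see Karlin and Studden (1966a)]. In the following result the system may depend on $T$, and its members need not appear in the information matrix.

**Theorem 3.3.** *Let $k\ge1$ and $\epsilon\in\{-1,1\}$. Assume that for every $T>0$ there are functions $u_0=1,u_1,\dots,u_{k-1}$ such that $\{u_0,\dots,u_{k-1}\}$ and $\{u_0,\dots,u_{k-1},\epsilon\psi_T\}$ are Chebyshev systems. Then the following class is complete:*

(1a) $\Xi(\frac{k-1}2,\{B\})$ *if $\epsilon=1$ and $k$ is odd;*

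(1b) $\Xi(\frac k2-1,\{A,B\})$ *if $\epsilon=1$ and $k$ is even;*

(2a) $\Xi(\frac{k-1}2,\{A\})$ *if $\epsilon=-1$ and $k$ is odd;*

(2b) $\Xi(\frac k2,\emptyset)$ *if $\epsilon=-1$ and $k$ is even.*

**Proof.** Let $c=\max\psi_T$ and $x_0<\dots<x_k$. In the determinant of the larger system we may replace $\psi_T$ by $\psi_T-c$. Expansion along the last row gives
$$\sum_{i=0}^k\epsilon(-1)^{k-i}\Delta_i\,(\psi_T(x_i)-c)>0,$$
where all minors $\Delta_i$ are positive. The terms with $\epsilon(-1)^{k-i}=1$ are nonpositive, so the points $x_i$ with $\epsilon(-1)^{k-i}=-1$ cannot all lie in $S(T)$. In the four cases this means that $S(T)$ does not contain, respectively, $(k+1)/2$ points of $[A,B)$, $k/2$ points of $(A,B)$, $(k+1)/2$ points of $(A,B]$, or $k/2+1$ points of $[A,B]$. Now apply Theorem 3.1(1). $\square$

**Remark 3.4.** (a) After a change of basis, Yang and Stufken (2012, Theorem 1) single out a principal submatrix $C_{22}(x)$ of $f(x)f(x)^\top$. They assume that the remaining entries lie in the span of a Chebyshev system $\{1,\Psi_1,\dots,\Psi_{k-1}\}$. They also assume that adding $\epsilon z^\top C_{22}z$ gives a Chebyshev system for every $z\ne0$. Theorem 3.1 of Dette and Melas (2011) is the case of a $1\times1$ submatrix.

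For $T>0$, the function $\psi_T$ differs from a nonempty sum of functions $z^\top C_{22}z$, $z\neq 0$, by an element of this span. The determinant is linear in its last row, so Theorem 3.3 applies with $u_i=\Psi_i$. It gives the complete classes of both papers.

(b) Often one can count the points of $S(T)$ without any Chebyshev system. Consider the rational model $\eta=P/Q$ with $p=2s$ parameters, where $\deg P\le s-1$, $\deg Q=s$, $Q(0)=1$ and $Q\ne0$ on $[A,B]$. Dette and Melas (2011, Theorem 4.2) obtain $N=p$ if the roots of $Q$ are real and lie on one side of $[A,B]$.

For these degrees the assumption on the roots can be dropped. With $c=\max\psi_T$, the function $Q^4(c-\psi_T)$ is a polynomial of degree $2p$ with positive leading coefficient, and it is nonnegative on $[A,B]$. An interior point of $S(T)$ is a multiple zero. An endpoint which is a simple zero forces a further zero beyond that endpoint. Hence $|S(T)|\le p$.

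A small perturbation of $f$ can raise the number of different functions in the information matrix to $p(p+1)/2$, and bounds based on this number then deteriorate. A bound on the number of zeros, in contrast, is stable. From now on zeros are counted with multiplicity.

**Theorem 3.5.** *Let $f$ be $k$ times continuously differentiable, $k\ge1$. Assume that $c-\psi_T$ has at most $k$ zeros in $[A,B]$ for all $c\in\mathbb R$ and all nonzero $T\ge0$. Then the designs of index at most $k/2$ form a complete class in every model whose vector of regression functions is sufficiently close to $f$ in $C^k[A,B]$.*

**Proof.** Suppose not. By Theorem 3.1(1) there are $f_n\to f$ in $C^k[A,B]$ and matrices $T_n>0$ of trace one such that the maximizers of $f_n^\top T_nf_n$ support a design of index at least $(k+1)/2$. Let $c_n$ be the maximum. Then $c_n-f_n^\top T_nf_n$ has zeros $z_{n0}\le\dots\le z_{nk}$, where interior maximizers may be listed twice. Its divided differences at $z_{n0},\dots,z_{ni}$ vanish for $i=0,\dots,k$.

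Along a subsequence the zeros converge, $c_n\to c$, and $T_n\to T\ge0$ with $\operatorname{tr}T=1$. Divided differences of order at most $k$ depend continuously on the nodes and on the function in $C^k[A,B]$. Thus $c-\psi_T$ has $k+1$ zeros, a contradiction. $\square$

## 4. An application to exponential regression models

We now determine or bound $N$ for the model
$$\eta(x,\theta)=\sum_{l=1}^La_le^{-\lambda_lx},\qquad a_l\ne0,\quad0<\lambda_1<\dots<\lambda_L,\tag{4.1}$$
which has $p=2L$ parameters. After a change of basis,
$$f(x)=(e^{-\lambda_1x},xe^{-\lambda_1x},\dots,e^{-\lambda_Lx},xe^{-\lambda_Lx})^\top.$$

We use some standard facts about exponential polynomials [for the zero counts see Pólya and Szegő (1976, Part V)]. Let $D=d/dx$. For a monic polynomial $\omega$ of degree $n$ with real roots, let $V_\omega$ be the space of real solutions of $\omega(D)h=0$. By Rolle's theorem an operator $D-s$ with real $s$ lowers the number of real zeros by at most one. Hence a nonzero $h\in V_\omega$ has at most $n-1$ real zeros, and Hermite interpolation with $n$ conditions is uniquely solvable in $V_\omega$.

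Every $h\in V_\omega$ can be written as a sum of residues
$$h(x)=\sum\operatorname{Res}_s\frac{W(s)e^{sx}}{\omega(s)}\tag{4.2}$$
with a real polynomial $W$. If $\omega_1$ divides $\omega$, the operator $\omega_1(D)$ cancels the factor $\omega_1$ in the denominator. We write $G_\omega$ for the function with $W=1$. It satisfies
$$G_\omega(x)=\frac{x^{n-1}}{(n-1)!}+O(x^n),\qquad x\to0.\tag{4.3}$$
At a triple pole $j$ with $\gamma(j)\ne0$ we have
$$\operatorname{Res}_{s=j}\frac{\gamma(s)e^{sx}}{(s-j)^3}=\frac{\gamma(j)}2e^{jx}\Big[\Big(x+\frac{\gamma'}{\gamma}(j)\Big)^2+\Big(\frac{\gamma'}{\gamma}\Big)'(j)\Big].\tag{4.4}$$

In model (4.1), the functions $c-\psi_T$ with $c\in\mathbb R$ and $T$ symmetric form the space $V=V_\omega$ with $\omega(s)=s\prod_\nu(s+\nu)^3$. Here $\nu$ runs through the distinct sums $\lambda_i+\lambda_j$, so that
$$\dim V\le1+3L(L+1)/2.\tag{4.5}$$
For nonzero $T\ge0$ the function $\psi_T$ tends to $\infty$ as $x\to-\infty$ and to $0$ as $x\to\infty$. The extremal sets are therefore finite, and all parts of Theorem 3.1 apply. The family $\{\psi_T:T>0\}$ is invariant under translations of $x$.

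**Lemma 4.1.** *Consider model (4.1).*

(a) *If $c-\psi_T$ has at most $2m$ real zeros for all $c$ and all $T>0$, then $\Xi(m-1,\{A\})$ is complete.*

(b) *Suppose that for some $c$ and some $T>0$ the function $h=c-\psi_T$ has a zero of exact multiplicity $2m+1$ at $A$ and is positive on $(A,B]$. Then $N\ge m+1$.*

**Proof.** (a) Let $c=\max_{[A,B]}\psi_T$. The function $c-\psi_T$ is nonnegative on $[A,B]$, negative near $-\infty$ and positive near $\infty$. It therefore has a zero in $(-\infty,A]$. Each point of $S(T)\cap(A,B)$ is a multiple zero, and if $B\in S(T)$, there are at least two zeros in $[B,\infty)$. Hence $2|S(T)\setminus\{A\}|+1\le2m$, and Theorem 3.1(1) applies.

(b) The zero at $A$ shows that $\dim V\ge2m+2$. Choose a subspace $V_{\omega_0}\subset V$ of dimension $2m+1$. For $A<x_1<\dots<x_m<B$, let $v\in V_{\omega_0}$ interpolate $h$ at the nodes $A,x_1,x_1,\dots,x_m,x_m$. Written in terms of divided differences, the interpolation equations depend continuously on the nodes. So $v\to0$ as $x_m\to A$, and for $x_m$ close to $A$ we have $h-v=c'-\psi_{T'}$ with $T'>0$. Moreover,
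$$h(x)-v(x)=(x-A)\prod_{i=1}^m(x-x_i)^2\,q(x),$$
where $q(x)$ is the divided difference of $h-v$ at the nodes and $x$. As $x_m\to A$, the function $q$ converges uniformly on $[A,B]$ to the positive continuous function $h(x)/(x-A)^{2m+1}$. Hence $S(T')=\{A,x_1,\dots,x_m\}$ for $x_m$ close to $A$.

The entries of $ff^\top$ span the space $V_{\omega(s)/s}$, whose dimension is at least $m+1$. The matrices $f(x)f(x)^\top$ at these $m+1$ points are thus linearly independent, and (3.1) gives the assertion. $\square$

We first treat $L=2$. Put $r=\lambda_2/\lambda_1$ and
$$\beta=\frac{r+1}{r-1},\qquad\kappa=\frac{\beta^2}{16(\beta^2-1)}=\frac{(r+1)^2}{64r}.$$
Define three quadratic polynomials $q_j(x)=(x+m_j)^2+v_j$, $j=-1,0,1$, by
$$m_j=\frac1{\beta-j}-\frac{9j}2,\qquad v_0=\frac1{\beta^2}+6,\qquad v_{\pm1}=\frac1{(\beta\mp1)^2}+\frac{15}4,$$
and let $F_r=\kappa q_1q_{-1}-q_0^2$. The critical ratio is
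$$r^*=\inf\{r>1:\ \kappa>1\text{ and }F_r(x)>0\text{ for all }x\in\mathbb R\}.\tag{4.6}$$
Numerically $r^*\approx123.26$; the proofs use only the bounds in Lemma 4.2. For comparison, the condition of Yang and Stufken (2012) is $\kappa<1$.

By rescaling $x$ we may assume that $\lambda_2-\lambda_1=1$, so that $\lambda_1+\lambda_2=\beta$. Let $\Omega(s)=(s^3-s)^3$. The elements of $V_\Omega$ are the functions
$$\varphi(x)=P_1(x)e^x+P_0(x)+P_{-1}(x)e^{-x},\qquad\deg P_j\le2.$$
We call $\varphi$ *definite* if $\varphi=g^\top Tg$ for some $T>0$, where
$$g(x)=(e^{x/2},xe^{x/2},e^{-x/2},xe^{-x/2})^\top.$$
The definite functions are exactly the functions $e^{\beta x}\psi_T(x)$ with $T>0$. If $p_j$ is the coefficient of $x^2$ in $P_j$, then $\varphi$ is definite if and only if
$$p_1>0,\qquad p_0^2<4p_1p_{-1},\qquad P_0^2<4P_1P_{-1}\ \text{ on }\mathbb R.\tag{4.7}$$
Indeed, (4.7) says that the form $y_1^2P_1+y_1y_2P_0+y_2^2P_{-1}$, with the $P_j$ homogenized in $z=(z_1,z_2)$, is positive for all nonzero $y,z\in\mathbb R^2$. This is clearly necessary. For the converse, subtract a small positive multiple of $|y|^2|z|^2$. A nonnegative biquadratic form on $\mathbb R^2\times\mathbb R^2$ is a sum of squares of bilinear forms [Calderón (1973)], and this yields a matrix $T>0$.

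For $u\in V_\Omega$ let
$$\mathcal R_\beta u(x)=\int_0^\infty e^{-\beta y}u(x+y)\,dy.$$
This is the unique solution $\varphi\in V_\Omega$ of $(\beta-D)\varphi=u$. Translates of definite functions are definite, and $\mathcal R_{\beta'}=\mathcal R_\beta+(\beta-\beta')\mathcal R_{\beta'}\mathcal R_\beta$. Hence
$$\mathcal R_\beta u\text{ definite and }1<\beta'\le\beta\quad\Longrightarrow\quad\mathcal R_{\beta'}u\text{ definite}.\tag{4.8}$$

Suppose that $u$ has the form (4.2) with $\omega=\Omega$ and $W(j)\ne0$ for $j=-1,0,1$. Put
$$\delta_j=\frac{W'(j)}{W(j)},\qquad\tau_j=\frac{W''(j)}{W(j)}-\delta_j^2,\qquad\tilde q_j(x)=(x+m_j+\delta_j)^2+v_j+\tau_j.$$
The function $\mathcal R_\beta u$ is the sum of the residues of $W(s)e^{sx}/((\beta-s)\Omega(s))$ at $-1,0,1$. By (4.4) its polynomial coefficients are
$$P_{\pm1}=\frac{W(\pm1)}{16(\beta\mp1)}\,\tilde q_{\pm1},\qquad P_0=-\frac{W(0)}{2\beta}\,\tilde q_0.\tag{4.9}$$

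**Lemma 4.2.** *The function $\mathcal R_\beta G_\Omega$ is definite if and only if $r>r^*$, and $123<r^*<124$. For $r=r^*$ there is a real $x^*$ with $F_{r^*}(x^*)=0$ and $q_j(x^*)\ge400$ for $j=-1,0,1$.*

**Proof.** By (4.7) and (4.9) with $W=1$, the function $\mathcal R_\beta G_\Omega$ is definite exactly when $r$ belongs to the set in (4.6). This set is open. Since $\beta$ decreases in $r$, (4.8) shows that it equals $(r^*,\infty)$.

For $r=123$ and $x=-120$ we have $\kappa<1.954$, $q_1=7757$, $q_{-1}<13230$ and $q_0>14171$. Thus $F_{123}(-120)<0$. For $r=124$ we have $1/\kappa=0.507904$, and expansion in $z=x+m_0=x+0.984$ gives
$$\kappa^{-1}F_{124}=0.492096\,(z^2+bz+480)^2+c_2z^2+c_1z+c_0,$$
where $b=121.984\ldots$, $c_2=40.86\ldots$, $c_1=180.1\ldots$ and $c_0=25708.3\ldots$. Since $c_1^2<4c_0c_2$, this polynomial is positive. Hence $123<r^*<124$.

Now let $r=r^*$. Then $F_{r^*}\ge0$ by continuity and $\kappa>1$, but $r^*$ does not belong to the set in (4.6). So $F_{r^*}$ has a real zero $x^*$. The bounds for $r^*$ give
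$$1.9<\kappa<2,\quad v_1>3721,\quad v_0<7,\quad v_{-1}>3.99,\quad0<m_{-1}-m_0<4.02.$$
It follows that $q_1>3721$ and
$$q_0\le2(x+m_{-1})^2+2(4.02)^2+7\le10\,q_{-1}.$$
If $q_0(x^*)\le700$, we would have $q_0^2\le7000\,q_{-1}<\kappa q_1q_{-1}$ at $x^*$, which is impossible. Therefore $q_0(x^*)>700$. This implies $|x^*+m_0|>26$, so that $|x^*+m_{-1}|>21$ and $q_{-1}(x^*)>400$. $\square$

The function $G_\Omega$ has eight coinciding zeros. The next lemma, an analogue of Newton's inequalities for polynomials with real roots, allows us to compare it with functions whose eight zeros are arbitrary.

**Lemma 4.3.** *Let $u\ne0$ have the form (4.2) with $\omega=\Omega$, and suppose that $u$ has eight real zeros. Then $W(-1),W(0),W(1)$ are nonzero and have the same sign. If $W(1)=W(-1)=1$, then $\sigma=W(0)^2-1$ is nonnegative and*
$$|\delta_{\pm1}|\le2\sigma,\qquad\tau_{\pm1}\le0,\qquad|\delta_0|\le\sigma,\qquad\delta_0^2+\tau_0\ge-2\sigma.\tag{4.10}$$

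**Proof.** If some $W(j)$ vanished, $u$ would lie in a space $V_\omega$ of dimension eight and would have at most seven zeros. For a monic divisor $\omega$ of $\Omega$, let $u_\omega$ be the function (4.2) with the same $W$ and denominator $\omega$. By Rolle's theorem, $u_\omega$ has at least $\deg\omega-1$ real zeros.

The choices $\omega=s(s\mp1)$ show that the numbers $W(j)$ have the same sign. The choice $\omega=(s-j)^3$ and (4.4) give $\tau_j\le0$. Now let $W(\pm1)=1$ and $w=W(0)$. For $\omega=s^3-s$ we get $u_\omega=\cosh x-w$. Hence $w=\cosh t$ for some $t\ge0$, and $\sigma=\sinh^2t$.

The divisors $(s-1)^2s(s+1)$ and $s^2(s^2-1)$ show that each of the functions
$$\chi_1(x)=x+\delta_1-\tfrac32+2we^{-x}-\tfrac12e^{-2x},\qquad\chi_0(x)=\sinh x-w(x+\delta_0)$$
has three real zeros. Their derivatives are $2e^{-x}(\cosh x-w)$ and $\cosh x-w$. So both functions increase outside $[-t,t]$, and by Rolle's theorem each has a zero $\le-t$ and a zero $\ge t$. Consequently $\chi_i(-t)\ge0\ge\chi_i(t)$, which reads
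$$\tfrac12(e^{-2t}-1+2t)\le-\delta_1\le\tfrac12(e^{2t}-1-2t),\qquad|\delta_0|\le t-\tanh t.$$
The two bounds for $-\delta_1$ are nonnegative and add up to $2\sigma$, so $|\delta_1|\le2\sigma$. Replacing $u(x)$ by $u(-x)$ replaces $W(s)$ by $W(-s)$ and gives $|\delta_{-1}|\le2\sigma$. Also
$$t-\tanh t=\int_0^t\tanh^2y\,dy\le\int_0^t\sinh2y\,dy=\sigma.$$

Finally, for $\omega=s^3(s^2-1)$ the function
$$u_\omega(x)=\cosh x-w-\tfrac w2\big((x+\delta_0)^2+\tau_0\big)$$
has four real zeros, and its second derivative is $\cosh x-w$. Thus it has a zero $\le-t$ and a zero $\ge t$. One of them, say $y$, satisfies $\delta_0y\le0$, and we obtain
$$\begin{aligned}\tfrac w2(\delta_0^2+\tau_0)&\ge\cosh y-w-\tfrac w2y^2\\&\ge-(w-1)\big(1+\tfrac12y^2\big)+\tfrac1{24}y^4\ \ge\ -(w-1)-\tfrac32(w-1)^2.\end{aligned}$$
Hence $\delta_0^2+\tau_0\ge-(w-1)(3w-1)/w\ge-3(w-1)\ge-2\sigma$. $\square$

**Theorem 4.4.** *Consider model (4.1) with $L=2$ on any interval $[A,B]$, and let $r^*$ be defined by (4.6).*

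(1) *If $\lambda_2/\lambda_1\le r^*$, then $N=4$ and $\Xi(3,\{A\})$ is complete.*

(2) *If $\lambda_2/\lambda_1>r^*$, then $N=5$, and the de la Garza phenomenon does not occur.*

**Proof.** (1) By Lemma 4.1(a) it suffices to show that $c-\psi_T$ cannot have nine real zeros if $T>0$. Suppose that it does. Then $u=-e^{\beta x}\psi_T'$ is a nonzero element of $V_\Omega$ with eight real zeros, and $\mathcal R_\beta u=e^{\beta x}\psi_T$ is definite. By (4.8), $\mathcal R_\beta u$ remains definite if $\beta$ is replaced by the value belonging to $r^*$. We may therefore take $r=r^*$ from now on.

By Lemma 4.3 and (4.9), the numbers $W(j)$ are positive. A translation of $u$ by $y$ multiplies $W(\pm1)$ by $e^{\pm y}$. After a translation and multiplication by a positive constant we may thus assume that $W(\pm1)=1$. Conditions (4.7) then give
$$1+\sigma<\kappa<2,\qquad\tilde q_{\pm1}>0,\qquad(1+\sigma)\,\tilde q_0^{\,2}<\kappa\,\tilde q_1\tilde q_{-1}\ \text{ on }\mathbb R.\tag{4.11}$$
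At the point $x^*$ of Lemma 4.2, the inequalities (4.10) and $q_j\ge400$ yield
$$\tilde q_{\pm1}\le\big(\sqrt{q_{\pm1}}+2\sigma\big)^2\le q_{\pm1}\Big(1+\frac\sigma{10}\Big)^2,$$
$$\tilde q_0\ge q_0-2\sigma\sqrt{q_0}-2\sigma\ge q_0\Big(1-\frac\sigma8\Big)>0.$$
Since $q_0^2=\kappa q_1q_{-1}$ at $x^*$, (4.11) implies
$$(1+\sigma)(1-\sigma/8)^2<(1+\sigma/10)^4.$$
For $0\le\sigma\le1$, however, the left side is at least $(1+\sigma)(1-\sigma/4)\ge1+\sigma/2$. By convexity the right side is at most $1+0.4641\sigma$. This is a contradiction.

(2) By (4.5) and Lemma 4.1(a) we have $N\le5$. The function
$$h(x)=e^{-\beta x}G_{(s-\beta)\Omega}(x)=\Omega(\beta)^{-1}-e^{-\beta x}\mathcal R_\beta G_\Omega(x)$$
has the form $c-\psi_T$ with $T>0$, by Lemma 4.2. By (4.3) it equals $x^9/9!+O(x^{10})$. Since $\dim V=10$, it has no further zeros and is positive for $x>0$. Lemma 4.1(b), applied to $h(x-A)$, gives $N\ge5$. $\square$

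We turn to an arbitrary number of exponentials. The next theorem shows that the phenomenon occurs on a nonempty open set of rates for every $L$.

**Theorem 4.5.** *Consider model (4.1) with $L\ge2$ on a fixed interval $[A,B]$.*

(1) *If the rates are equally spaced and $\lambda_2\le3\lambda_1$, then $\Xi(2L-1,\{A\})$ is complete.*

(2) *We have $N=2L$ whenever $(\lambda_1,\dots,\lambda_L)$ is sufficiently close to a given vector as in (1), or to a given vector $(\lambda,\dots,\lambda)$ with $\lambda>0$.*

**Proof.** (1) Rescale $x$ so that the spacing is one. Put $\alpha=2\lambda_1\ge1$, $n=2L-2$ and
$$\omega(s)=s\prod_{k=0}^n(s+\alpha+k)^2,$$
which has degree $4L-1$. Let $T\ge0$ be nonzero, and let $(t_{ij})_{i,j=0}^{L-1}$ be its principal submatrix belonging to the functions $xe^{-\lambda_{i+1}x}$. Then
$$\omega(D)(c-\psi_T)=2\sum_{i,j=0}^{L-1}t_{ij}\,\mu_{i+j}\,e^{-(\alpha+i+j)x},\qquad\mu_k=(\alpha+k)\big(k!(n-k)!\big)^2.\tag{4.12}$$
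We can write $\mu_k=b_k\big(b_k'+(\alpha-1)b_k\big)$, where
$$b_k=k!(n-k)!=(n+1)!\int_0^\infty\frac{y^k\,dy}{(1+y)^{n+2}},$$
$$b_k'=(k+1)!(n-k)!=(n+2)!\int_0^\infty\frac{y^{k+1}\,dy}{(1+y)^{n+3}}.$$
The moment matrices $(b_{i+j})$ and $(b'_{i+j})$ are positive definite. By Schur's product theorem, so is $(\mu_{i+j})$.

If $(t_{ij})\ne0$, the function (4.12) is therefore positive on $\mathbb R$. If $(t_{ij})=0$, then $c-\psi_T$ is a nonzero element of $V_\omega$. In both cases $c-\psi_T$ has at most $4L-1$ real zeros, and Lemma 4.1(a) applies with $m=2L$.

(2) A design of index at most $(4L-1)/2$ has at most $2L$ support points. Near a vector as in (1), the assertion follows from the zero count just proved and Theorem 3.5 with $k=4L-1$.

Near $(\lambda,\dots,\lambda)$, use as regression functions the divided differences of $s\mapsto e^{-sx}$ at the first $j$ of the nodes $\lambda_1,\lambda_1,\dots,\lambda_L,\lambda_L$, for $j=1,\dots,2L$. As the rates tend to $\lambda$, these converge with all derivatives to $(-x)^{j-1}e^{-\lambda x}/(j-1)!$. In the limiting model, $c-\psi_T$ is a nonzero element of $V_{s(s+2\lambda)^{4L-1}}$ for every nonzero $T\ge0$. It has at most $4L-1$ zeros, and Theorem 3.5 applies again. $\square$

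For unfavorable rates the situation is very different.

**Theorem 4.6.** *Let $L\ge2$, fix $[A,B]$, and let $N_L$ be the largest value of $N$ in model (4.1) over all choices of the rates. Then*
$$\Big\lfloor\frac{3L^2+2L}4\Big\rfloor+1\ \le\ N_L\ \le\ \Big\lceil\frac{3L^2+3L}4\Big\rceil.$$
*In particular, $N_2=5$, $N_3=9$ and $N_4=15$.*

**Proof.** The upper bound follows from (4.5) and Lemma 4.1(a). For the lower bound put
$$K_L=\frac{3L(L+1)}2-\Big\lfloor\frac{L-1}2\Big\rfloor.$$
Then $K_2=9$ and $K_{L+1}=K_L+d+3$, where $d$ is the odd one of the numbers $3L$ and $3L-1$. So $K_L$ is odd, and $(K_L+1)/2$ is the asserted lower bound. Moreover,
$$K_L>2(d-1).\tag{4.13}$$
For $L=2$ this reads $9>8$. For $L\ge3$ it follows from $K_L\ge(3L^2+2L+1)/2>6L-2$.

We show by induction that there are rates $\lambda_1,\dots,\lambda_L$, a constant $c$ and a matrix $T>0$ with
$$h(x)=c-\psi_T(x)=x^{K_L}+O(x^{K_L+1}),\qquad x\to0.\tag{4.14}$$
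This suffices: for small $\rho>0$, Lemma 4.1(b) applies to $h(\rho(x-A))$ in the model with rates $\rho\lambda_1,\dots,\rho\lambda_L$. The case $L=2$ is contained in the proof of Theorem 4.4(2).

Assume (4.14), and write $K=K_L$ and $K'=K_{L+1}$. Let $G=G_\omega$ with $\omega(s)=s^{K+1}(s+1)^d(s+2)^3$. By (4.3), $G(x)=x^{K'}/K'!+O(x^{K'+1})$. With $z(x)=(1,x)^\top$ we can write
$$G(x)=\gamma x^K+U_0(x)+U_1(x)e^{-x}-z(x)^\top Cz(x)\,e^{-2x},$$
where $\gamma=1/(8\,K!)$, $\deg U_0<K$, $\deg U_1<d$ and $C$ is symmetric. Since $K$ and $d$ are odd, (4.4) gives
$$z(x)^\top Cz(x)=2^{-K-2}\Big[\Big(x+\frac{K+1}2+d\Big)^2+\frac{K+1}4+d\Big].$$
Thus $C>0$.

We approximate $G$ in the model with rates $\epsilon\lambda_1,\dots,\epsilon\lambda_L,1$, for which we use the regression vector
$$f_\epsilon(x)=\big(f(\epsilon x)^\top,\ e^{-x}z(x)^\top\big)^\top.$$
By Hermite interpolation there are functions $\phi_j\in V$ with $\phi_j(x)=x^j+O(x^{j+1})$ for $0\le j<K$. The products of a component of $f$ and a component of $z$ span the space $V_{\prod_l(s+\lambda_l)^3}$, of dimension $3L\ge d$. So there are also functions
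$$\chi_j(x)=f(x)^\top B_jz(x)=x^j+O(x^{j+1}),\qquad0\le j<d.$$
Consider the $K'$ functions
$$\epsilon^{-j}\phi_j(\epsilon x)\ \ (j<K),\qquad\epsilon^{-j}\chi_j(\epsilon x)e^{-x}\ \ (j<d),\qquad x^je^{-2x}\ \ (j<3).\tag{4.15}$$
As $\epsilon\to0$ they converge, locally uniformly with all derivatives, to the basis $x^j$, $x^je^{-x}$, $x^je^{-2x}$ of $V_{\omega(s)/s}$. The Wronskian of this basis does not vanish. In the same sense $\epsilon^{-K}h(\epsilon x)\to x^K$.

For small $\epsilon$ there is therefore a unique linear combination $\ell_\epsilon$ of the functions (4.15) such that
$$H_\epsilon(x)=\gamma\epsilon^{-K}h(\epsilon x)+\ell_\epsilon(x)=O(x^{K'}),\qquad x\to0.$$
Its coefficients converge to those of $G(x)-\gamma x^K$ in the limiting basis. In particular, $H_\epsilon^{(K')}(0)\to1$.

By construction $H_\epsilon=c_\epsilon-f_\epsilon^\top T_\epsilon f_\epsilon$, where
$$T_\epsilon=\begin{pmatrix}\epsilon^{-K}(\gamma T+O(\epsilon))&O(\epsilon^{1-d})\\O(\epsilon^{1-d})&C+o(1)\end{pmatrix}.$$
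For small $\epsilon$ the upper left block is positive definite. Its Schur complement is $C+o(1)+O(\epsilon^{K-2(d-1)})$, which is positive definite by (4.13). Hence $T_\epsilon>0$, and a positive multiple of $H_\epsilon$ satisfies (4.14) for $L+1$. $\square$

**Remark 4.7.** (a) The differential operator in (4.12) corresponds to the calculation of Yang and Stufken (2012) for $L=2$ and for three equally spaced rates. In the second case they obtain the wider range $\lambda_2/\lambda_1<23.72$. Theorem 4.5(1) carries their calculation over to all $L$, while part (2) uses Theorem 3.5 to remove the requirement of exactly equal spacing. For particular criteria, neighborhoods of this kind were studied by Dette, Melas and Pepelyshev (2004) ($E$- and $c$-optimality) and by Dette, Melas and Wong (2006) ($D$-optimality). The limiting model with coinciding rates is taken from their work.

(b) The upper bound in Theorem 4.6 is the one obtained by counting the functions in the information matrix, as in Yang (2010) and Dette and Melas (2011). The new part is the lower bound, which shows that this count is asymptotically sharp. By Theorem 3.1(3b), that many points are needed already for a single weighted $A$-criterion. The exact value of $N_L$ for $L\ge5$ is not determined here.

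(c) Theorem 4.1 in the preprint version of Dette, Liu and Yue (2020) concerns model (4.1) on $[0,\infty)$. It asserts that, if $\lambda_l\ge|a_l|/2$ for all $l$, every design which is optimal for an information function has at most $2L$ points. This is incompatible with Theorems 3.1(3b) and 4.4(2), because $1/\operatorname{tr}(\Lambda M^{-1})$ is an information function and the amplitudes $a_l$ only rescale $f$. The unbounded design space makes no difference. For $L=2$, the function $h-v$ in the proof of Lemma 4.1(b) has all nine of its zeros in $[A,B)$, so it stays positive on $[B,\infty)$. Our results do not decide whether locally $D$-optimal designs for (4.1) always have $2L$ points.
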